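# Unstable Dimension Variability without Multi-chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic set has unstable dimension variability (UDV) if it contains periodic orbits of different unstable dimensions. It is multi-chaotic if two unstable dimensions each occur densely. Das and Yorke conjectured that almost every map with UDV is multi-chaotic, in the sense of prevalence. We disprove this for prevalence in the group of $C^\infty$ diffeomorphisms of any closed 3-manifold. For a set of diffeomorphisms that is not shy, a homoclinic class contains a saddle of another index that has no homoclinic orbit, and the manifold contains no multi-chaotic set. So a basic $C^1$-generic consequence of Hayashi's connecting lemma fails for almost-every statements. The main tool is a closed loop along which all small polynomial perturbations cancel to any prescribed order.

## 1. Introduction

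A single chaotic set can contain periodic orbits that are unstable in different numbers of directions. In the known robust examples, each kind of orbit then turns up near every point of the set. This paper asks whether that must happen with probability one, and shows that it need not.

**Chaos, UDV and multi-chaos.** We use the definitions of Das and Yorke [DY]. An uncountable closed invariant set $X$ is **chaotic** if it contains a dense forward orbit and a dense set of periodic points. It has **UDV** if two of its periodic orbits have unstable manifolds of different dimensions. It is **multi-chaotic** if, for two values of $k>0$, the periodic points whose unstable manifolds meet $X$ in dimension $k$ are dense in $X$.

The **index** of a hyperbolic periodic point $S$ is its unstable dimension. Its **homoclinic class** $H(S)$ is the closure of the transverse intersections of the stable and unstable manifolds of its orbit. By the Birkhoff–Smale theorem, a homoclinic class is either one periodic orbit or a chaotic set.

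**The conjecture.** Das and Yorke conjectured that *almost every map with UDV is multi-chaotic*, where "almost every" refers to prevalence [HSY]. Saiki, Sanjuán and Yorke [SSY] later stated versions for attractors, using the name hetero-chaos.

**Prevalence on a manifold.** Prevalence is defined through translations. In $\mathrm{Diff}^\infty(M)$, to translate is to compose. A set is **shy**, or Haar null, if it lies in a Borel set all of whose translates are null for a single Borel probability measure [Ch, HSY, My]. The complement of a shy set is **prevalent**. Our result holds whether one uses left, right or two-sided translates.

**Evidence for the conjecture.** Robust UDV goes back to Abraham and Smale [AS] and Simon [Si]. The blenders of Bonatti and Díaz [BD1] supply many more examples. Das and Yorke obtained multi-chaos from a quasiperiodic curve, and Saiki, Takahasi and Yorke [STY] gave piecewise linear models.

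The strongest evidence is topological. Using Hayashi's connecting lemma [Ha], Bonatti and Díaz [BD2] proved that for a $C^1$-generic diffeomorphism, periodic orbits in a common transitive set have the same homoclinic class; see also [BC]. Both indices then occur densely in that class. Shi and Wang [SW] have $C^r$ connecting results for certain partially hyperbolic systems with one-dimensional center.

**Earlier exceptions.** The closest examples to ours are those of Díaz, Horita, Rios and Sambarino [DHRS]; see also [DG, BD3]. There a saddle with trivial homoclinic class lies in the class of a saddle of another index. These examples rest on an exact, non-transverse connection between two saddles, so they do not conflict with an almost-every statement. In another direction, Berger [Be] and Berger and Biebler [BB] showed that infinitely many sinks can be typical in Kolmogorov's sense. That notion concerns generic finite-dimensional families. Here we must handle an arbitrary probability measure on the perturbations.

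**The mechanism.** We construct a saddle $P$ of index 2. All orbits leaving $P$ enter a box that contains an infinite nest of smaller periodic boxes. An orbit may descend to any depth and come back. Those returning from depth $k$ come out in a very thin tube, having had all 2-dimensional areas contracted. The tubes accumulate on a set of positive volume. With positive probability, the stable manifold of $P$ meets that set and misses every tube.

The difficulty is that a perturbation of fixed size would normally destroy all but finitely many of the boxes. We prevent this by sending each box round a loop on which the perturbation cancels itself.

Several ingredients have well-known sources:

- The loops sit in plugs like Wilson's [Wi].
- Conjugating rational rotations at successive scales is the method of Anosov and Katok [AK].
- Cancelling an unknown error by averaging its conjugates is the idea of dynamical decoupling in quantum control [VKL, KL].

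**What is not proved.** We use composition in an essential way. We do not prove the analogous statement for perturbations added in a chart, which is the linear setting of [HSY]. Our chaotic set is not shown to be an attractor, so the attractor conjectures of [SSY] remain open.

## 2. A theorem obtaining UDV without multi-chaos

Let $M$ be a closed 3-manifold. Let $\mathcal S$ be the set of $f\in \mathrm{Diff}^\infty(M)$ that have a hyperbolic fixed point $P$ of index 2 and a hyperbolic periodic point $S$ of index 1 such that:

**(a)** $P\in H(S)$;

**(b)** $W^u(P)\cap W^s(P)=\{P\}$;

**(c)** the periodic points of $f$ with at least two multipliers of modulus $\ge1$ are isolated from one another.

**Theorem 2.1 (Main theorem).** *There is a neighborhood $\mathcal U$ of the identity in $\mathrm{Diff}^\infty(M)$ with the following property. For every compact set $\mathcal C\subset\mathcal U$ there is a smooth family of diffeomorphisms $F_t$, with $t$ in a ball $\mathcal T\subset\mathbb R^3$, such that for every $g\in\mathcal C$ we have $g\circ F_t\in\mathcal S$ for a set of $t$ of at least half the volume of $\mathcal T$.*

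**Corollary 2.2.** *The set $\mathcal S$ is not shy. Every $f\in\mathcal S$ has a chaotic set with UDV and has no multi-chaotic set.*

**Proof.** Let $\mu$ be a Borel probability measure and $\mathcal B\supset\mathcal S$ a Borel set. The group is Polish, so there are $g_0$ and a compact $\mathcal C\subset\mathcal U$ with $\mu(\mathcal Cg_0)>0$. By Theorem 2.1 and Fubini's theorem, for some $t$,
$$\mu\{gg_0: g\in \mathcal C,\ gF_t\in\mathcal B\}>0 .$$
Thus the translate $\mathcal BF_t^{-1}g_0$ has positive measure. Since $\mathcal S$ is invariant under conjugation, translates on the other side are handled in the same way.

By (a), $H(S)$ is a chaotic set with UDV. Suppose $X$ were multi-chaotic. One of its two values of $k$ is at least 2, so the points in (c) that belong to $X$ are dense in $X$. Each of them is then isolated in $X$. The dense orbit must hit such a point, so $X$ is finite, a contradiction. ∎

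By (a) and (b), the classes $H(P)=\{P\}$ and $H(S)$ meet without being equal. So the $C^1$-generic property of [BD2] is not prevalent in $\mathrm{Diff}^\infty(M)$.

The proof of Theorem 2.1 rests on the following proposition, proved in Section 4. Let $U\subset\mathbb R^3$ be a bounded open solid cylinder. Let $\Gamma_0:(\mathbb R/\mathbb Z)\times D^2\to U$ be an embedding, with coordinates $(\theta,\xi)$.

**Proposition 2.3 (Cancellation).** *For all integers $n,d$ there are a constant $C$ and a $C^\infty$-compact set of diffeomorphisms supported in $U$ with the following property. For each integer $q\ge C$ the set contains a map $\Psi$ such that:*

1. *$\Gamma=\Psi\circ\Gamma_0$ is affine on the $1/C$-neighborhood of $(0,0)$.*
2. *Let $R$ be the rotation $\Gamma(\theta,\xi)\mapsto\Gamma(\theta+1/q,\xi)$. Let $p$ be any polynomial vector field of degree $\le d$ with $|p|\le1/C$. On the ball of radius $\sigma\le 1/C$ about $\Gamma(0,0)$,*
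$$\big\|\big((\mathrm{id}+p/q)\circ R\big)^q-\mathrm{id}\big\|_{C^2}\le C(\sigma+|p|+1/q)^n .$$

Without the choice of $\Psi$, the error after one revolution would be of order $|p|$.

## 3. Proof of Theorem 2.1

**Outline of the proof.** Step 1 builds a flow that carries orbits round a solid torus, through a box $B_0$ and past $P$. Step 2 modifies the map inside a box $B_k$ and produces a smaller periodic box $B_{k+1}$. Step 3 uses Proposition 2.3 to repeat this forever, for all $g\in\mathcal C$ at once. Claims 1–6 then establish (a), (b) and (c).

**Conventions.** Coordinates are $(w,z)$, with $w=(y,u)$ horizontal and $z$ the height. A **layer** is the region between two heights. Our vector fields are $\partial_z$ modified in the interiors of layers. Any horizontal isotopy can be realized across a layer by a field whose vertical component is 1.

We use the reversed **Cherry cell**. This is a planar field, equal to $\partial_z$ outside a rectangle and symmetric about a vertical axis. Its chain recurrent set consists of a saddle and, above it on the axis, a source. An orbit coming from below either runs up the axis into the saddle, or leaves at the top outside the interval between the two unstable separatrices.

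We also use two standard perturbation facts. First, let $\gamma$ be small, and let a map differ from the time-$\gamma$ map of a fixed field by much less than $\gamma$ in $C^1$. Then its orbits follow the flow over bounded flow times, and hyperbolic equilibria persist with their local invariant manifolds. If such equilibria make up the chain recurrent set of the flow in a compact region, their continuations are the only periodic orbits contained in that region.

The second fact is the discrete Gronwall inequality, in the following form.

**Lemma 3.1.** *Let $L\ge10$. Suppose an orbit segment of $h$ has length at most $L$, that $\|h\|_{C^2}\le L$, and that the derivative along every subsegment has norm at most $L$. Let $\|f-h\|_{C^1}\le\eta\le L^{-10}$. Then an $f$-orbit starting at distance $\eta_0\le L^{-10}$ from the segment's initial point stays within $2L\eta_0+2L^2\eta$ of the segment, and its derivative has norm at most $2L$.*

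### Step 1: The ambient flow

Embed the solid torus $N=\{|w|\le3\}\times S^1$ in $M$, with $z$ running round the circle. Define a field on $N$ that points inward along $\partial N$ and has four layers, in this cyclic order.

1. In the first layer the field is $\partial_z$ for $|w|\le 2$. This layer contains $B_0=[-1,1]^3$ in its interior.
2. In the **shift layer** the field is $\partial_z+\chi(z)t$ for $|w|\le2$. Here $\chi\ge0$ is a bump function of integral 1, and $t$ lies in a small fixed ball $\mathcal T$ about $0$.
3. The third layer contains a Cherry cell rotated about the axis $w=(-0.5,0.5)$. Its saddle $P$ has index 2.
4. The last layer carries the whole cross-section into the disc of radius $0.01$ about $(0.6,0)$.

Outside $N$, use the gradient of a Morse function that is constant and maximal on $\partial N$. Fix a small $\gamma_0$, and let $F^{(0)}_t$ be the time-$\gamma_0$ map. We keep the name $P$ for the continuation of the saddle under $g\circ F^{(0)}_t$.

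Let $\Pi_t$ be a fixed iterate of $g\circ F_t^{(0)}$ carrying the slab $0.8\le z\le0.9$ of $B_0$ into the region between layers 2 and 3. Let $\Lambda$ be the local branch of $W^s(P)$ in that region. It is nearly vertical and does not depend on $t$. For $g$ near the identity:

**(T1)** The maps $t\mapsto\Pi_t(x)$ and $t\mapsto\Pi_t^{-1}(x)$ are embeddings of $\mathcal T$ with uniform bi-Lipschitz constants.

**(T2)** A point at distance $\eta>0$ from $\Lambda$ crosses layer 3 in a time between $C^{-1}|\log\eta|-C$ and $C|\log\eta|+C$.

### Step 2: One level of the construction

At level $k$ we have an affine copy $B_k\subset B_0$ of $[-1,1]^3$, and we work in its coordinates. We also have integers $Q_k\ge1$ and $a_k\ge3$, numbers $s_k\le\gamma_k\le\varepsilon_k\le0.01$, and a family $F^{(k)}_t$. We drop the index $k$ and use primes for level $k+1$. Let $\tau_\gamma$ be the translation $z\mapsto z+\gamma$. The following hold for all $g\in\mathcal C$ and all $t$.

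**(I1)** The first $Q-1$ images of $B_k$ under $g\circ F_t^{(k)}$ miss $B_k$. The $Q$-th iterate on $B_k$ is $E\circ\tau_\gamma$, where $E=\mathrm{id}+e$ is defined on $[-2,2]^3$ and does not depend on $t$.

**(I2)** $\|e\|_{C^2}\le s^A$ and $\|D^{d+1}e\|_{C^0}\le s^{A_1}$.

**(I3)** Both $Q$ and the norms of the coordinate changes between $B_k$ and $B_0$ are at most $1/s$.

Put
$$q=\lceil s^{-b_1}\rceil,\qquad \varepsilon'=s^{b_2},\qquad \gamma'=s^{b_3},\qquad v=s^{b_4},\qquad s'=s^{b_5}.$$
The exponents $b_1\ll b_2\ll b_3\ll b_4\ll b_5\ll A$ are chosen in this order. Each depends only on $a$ and is large enough for the finitely many requirements below. The numbers $A_1,n,d$ are chosen in Step 3, and all exponents increase with $a$. Constants may depend on $a$, and $s$ will always be small enough to absorb them.

A quantity is **tame** if it is at most $Cs^{-b}$, with $b$ determined by $a,b_1,\dots,b_4$. It is **negligible** if it is at most $s^A$ times a tame quantity.

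We name some parts of the box:

- The **entrance** is $\{|y-0.6|\le0.02,\ -0.9\le z\le-0.8\}$.
- The **exit** is $Z=Y\times[0.8,0.9]$, where $Y=[-0.9,-0.1]\times[-1+\varepsilon,1-\varepsilon]$.
- The **target** is $Z^*=Y^*\times[0.8,0.9]$, where $Y^*=[-0.6,-0.4]\times[-1+3\varepsilon,1-3\varepsilon]$.
- The **hole** is the part of $Z$ with $|w-\ell|\le\delta$, where $\ell=(-0.5,0)$ and $\delta=s^{10}$.

About the point $(0.4,0)$ use an angle $\theta\in\mathbb R/\mathbb Z$ and the radial coordinate $r=0.2-|w-(0.4,0)|$. Thus $r$ increases inward, and $(\theta,r)=(0,0)$ is the point $(0.6,0)$.

We now define a field $X$ on $B_k$ with four layers.

**The splitter layer, $-0.7\le z\le-0.5$.** In the $(u,z)$-plane take a field $X_{\rm pl}$ made of two Cherry cells with axes $u=\pm0.3$. Arrange that their unstable separatrices leave at $u=\pm0.04$ and $u=\pm0.46$. Near each saddle, let the field be diagonal and linear with eigenvalues $1,-2$. Set
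$$X=\partial_z+\chi(y)(X_{\rm pl}-\partial_z)-2\tilde\chi(y)\kappa(u,z)(y-0.6)\,\partial_y .$$
Here $\chi,\tilde\chi,\kappa$ are bump functions. We take $\chi=1$ for $|y-0.6|\le0.05$, $\tilde\chi=1$ on the support of $\chi$, and $\kappa=1$ on the support of $X_{\rm pl}-\partial_z$.

The quantity $|y-0.6|$ never increases. Off the plane $y=0.6$, it strictly decreases wherever $X\neq\partial_z$. So the chain recurrent set in this layer consists of the four equilibria. The two planar saddles have eigenvalues $1,-2,-2$, so areas contract near them. In this layer, "saddle" will always mean one of these two.

**The funnel layer, $-0.4\le z\le-0.2$.** Let $w_*$ be the point $(\theta,r)=(0,0.6s)$. For $|w-w_*|\le0.1$ put
$$X=\nu(z)\partial_z-\kappa(z)(w-w_*)\cdot\partial_w .$$
Here $v\le\nu\le1$, and $\nu=v$ on a fixed interval. The function $\kappa\ge0$ equals the constant $1+\max|\nu'|$ near the set where $\nu<1$. Interpolate to $\partial_z$ for $|w-w_*|\ge0.15$, keeping the vertical component at least $v$. The derivatives of $X$ are bounded independently of $v$. Wherever $\nu<1$ in the inner cylinder, all areas contract at rate at least 1.

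**The loop layer, $|z|\le0.1$.** Let $c=0.01$. Choose even bump functions $\chi_1,\chi_2,\chi_3$, monotone on each side of 0, as follows:

- $\chi_1=1$ exactly on $[-c,c]$, with support in $[-2c,2c]$;
- $\chi_2=1$ on $[-3c,3c]$, with support in $[-4c,4c]$;
- $\chi_3=1$ on $[-5c,5c]$, with support in $[-6c,6c]$.

Consider the field
$$\chi_3(r)\chi_3(z)\,\partial_\theta+\big(1-\chi_1(r)\chi_1(z)\big)\partial_z .$$
It is a rigid rotation on the tube $|r|,|z|\le c$. The next box is $[-1,1]^3$ in the coordinates
$$(y',u',z')=\big(r/s,\ 2(1+\varepsilon')q\theta,\ z/s\big).$$
Define the **kick**
$$K:\ z\mapsto z+s\gamma'\,\beta(\theta)\chi_2(r)\chi_2(z),$$
where the bump function $\beta$ is 1 for $|u'|\le1+1.2\varepsilon'$ and 0 for $|u'|\ge1+1.8\varepsilon'$. So $\beta=1$ on an arc longer than $1/q$. It vanishes near the $q-1$ other images of the box under rotation by $1/q$.

Apply Proposition 2.3 to this tube, inside the cylinder $\{|w-(0.4,0)|<0.3,\ |z|<0.1\}$. Transport the field, the kick and the box by $\Psi$. This defines $X$, $K$ and the affine box $B_{k+1}$. From now on, $\theta,r,z$ in this layer are read through $\Psi$. The conjugation does not affect how orbits cross the layer as a whole.

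**The spreading layer, $0.2\le z\le0.6$.** Let
$$O=\{|y|,|u|\le1-\tfrac23\varepsilon\}\cap\big(\{y\le0.4\}\cup\{y\le0.8,\ |u|\le0.35\}\big).$$
In this layer $X$ realizes an isotopy, supported in $O$, to a map $\Phi$ with four properties.

**(Φ1)** The disc $r\ge-0.41s$ is mapped into $|w-\ell|\le\delta/2$.

**(Φ2)** The disc $r\ge-s$ is mapped into $\{|y+0.5|\le0.36,\ |u|\le1-2\varepsilon\}$.

**(Φ3)** The image of the disc $r\ge-0.59s$ contains $Y^*$.

**(Φ4)** The image of the circle $r=-0.5s$ passes within $s^2$ of every point of $Y^*$.

To get $\Phi$, compose the following four maps, each suitably cut off.

1. A radial map sends the circle $r=-0.41s$ to a circle of radius $s^{14}$. It sends $r=-0.5s,\,-0.59s,\,-s$ to three fixed circles.
2. A fixed map sends the center to $\ell$. It sends the first fixed circle to a curve in $|y+0.5|\le0.01$ that reaches $u=\pm\frac12$. The image of the second encloses $\{|y+0.5|\le0.22,\ |u|\le\frac12\}$. The image of the third lies in $\{|y+0.5|\le0.25,\ |u|\le0.6\}$.
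3. A stretch in $u$ sends $[-\frac12,\frac12]$ linearly onto $[-1+3\varepsilon,1-3\varepsilon]$, and $[-0.6,0.6]$ into $[-1+2\varepsilon,1-2\varepsilon]$.
4. Last comes the shear $y\mapsto y+0.11\sin(u/s^3)$.

The isotopy and its inverse have $C^j$ norms at most $C_js^{-Cj}$, with an absolute constant in the exponent.

**The modification.** Choose a speed function $\lambda$ with $1/q\le\lambda\le\gamma$. Over $O$, let it depend only on $z$ and equal $1/q$ for $-0.4\le z\le0.6$. Let $\lambda=\gamma$ for $z\le-0.5$, for $z\ge0.7$, and outside the $\varepsilon/6$-neighborhood of $O$. Let $\varphi$ be the time-one map of $\lambda X$, and put
$$h=\varphi\circ K,\qquad \rho_k=\tau_\gamma^{-1}\circ h,\qquad F^{(k+1)}_t=F^{(k)}_t\circ\rho_k .$$
The map $\rho_k$ is supported in $B_k^\circ=\{|y|,|u|\le1-\varepsilon/2,\ |z|\le0.75\}$. The return map on $B_k$ becomes $E\circ h$. We call $h$ the **model**.

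For $j\le a$,
$$\|\rho_k-\mathrm{id}\|_{C^j}\le C\big(\gamma\varepsilon^{-j}+s^{-Cj}/q+\gamma'(q/\varepsilon')^j\big).$$
We choose $b_1$ and $b_3$ so that the last two terms are at most $s$, even after passing to the coordinates of $B_0$. We also require $\gamma'(\varepsilon')^{-a}(Cq/s)^a\le s$, which controls the first term at the next level. Thus, on $M$,
$$\|\rho_k-\mathrm{id}\|_{C^{a_{k-1}}}\le C s_{k-1}\qquad(k\ge1).\tag{1}$$

### Step 3: The induction

On $B_{k+1}$ the kick is $\tau_{\gamma'}$. After one step the box stays away from the support of $K$ until it has gone once round the tube, because $qe$ is negligible. So (I1) holds at level $k+1$, with $Q'=qQ$ and with $E'$ equal to $(E\circ R)^q$ in the new coordinates. Condition (I3) holds for large $b_5$.

Let $p$ be $q$ times the Taylor polynomial of $e$ of degree $d$ at the origin. By (I2) and interpolation, $q\|e\|_{C^{d+1}}\le s$. Replacing $e$ by $p/q$ changes $(E\circ R)^q$ by at most $Cq\|D^{d+1}e\|$ in $C^2$. The change from the new coordinates to the old has norm at most $Cs$, and its inverse has norm at most $Cq$. Proposition 2.3 therefore gives
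$$\|e'\|_{C^2}\le Cq\big(s^n+q\|D^{d+1}e\|\big).\tag{2}$$
For $j\ge2$, the variational equation for the $j$-th derivative of $(E\circ R)^q$ is linear in the derivatives of top order. Hence
$$\|D^je'\|\le C_j\,q\,s^j\big(1+q\|D^je\|\big)\qquad\text{whenever } q\|e\|_{C^{j-1}}\le1.\tag{3}$$

Let $A^+$ be the exponent $A$ belonging to $a+1$. Choose
$$n,\ A_1\ \ge\ b_5A^++2b_1+1,\qquad d\ \ge\ b_5A_1+(b_5+1)b_1+1 .$$
Then (2) and (3) give (I2) at level $k+1$, and even $\|e'\|_{C^2}\le (s')^{A^+}$. So the construction can be repeated indefinitely with $a$ fixed, and $s_k\to0$.

We can also increase $a$. With $a$ fixed and $j>d+1$, put $m_{k,j}=q_k\sup_{g\in\mathcal C}\|D^je_k\|$. This is finite because $\mathcal C$ is compact. Once the lower derivatives are small, (3) gives
$$m_{k+1,j}\le C_js_k(1+m_{k,j}).$$
By induction on $j$, we get $m_{k,j}\to0$ as $k\to\infty$, for every $j$. Another use of (3) shows that, after finitely many levels, (I2) holds with the exponents belonging to $a+1$. We wait until $s$ is also small enough for the new constants, and then replace $a$ by $a+1$. In this way $a_k\to\infty$, and the right side of (1) can be kept below $2^{-k}$.

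To start, take $Q_0=1$, $a_0=3$, $\varepsilon_0=0.01$ and $s_0$ small. Then $E_0=g$. Choose $\mathcal U$ so small that (I2), (T1) and (T2) hold for all $g\in\mathcal U$. By (1),
$$F_t=F_t^{(0)}\circ\rho_0\circ\rho_1\circ\cdots$$
converges to a smooth family of $C^\infty$ diffeomorphisms.

Fix $g\in\mathcal C$. Write $f=g\circ F_t$ and $f_k=f^{Q_k}|_{B_k}$. Outside $B^\circ_{k+1}$ we have $f_k=E_k\circ h_k$. None of the maps $f_k$ depends on $t$.

### Step 4: The orbits of $f$

**Two remarks on heights.** First, consider an orbit in the loop layer that avoids $B^\circ_{k+1}$. Each step changes $r$ negligibly and lowers $z$ at most negligibly. Any $q+1$ consecutive steps raise $z$ by at least $s\gamma'/2$. Indeed, either all of them start in $|r|,|z|\le2c$, and then one receives a full kick, or one starts where the vertical speed is $1/q$. So the orbit crosses the layer within $Cq/(s\gamma')$ steps.

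Second, between $B_k^\circ$ and the sides of $B_k$, the map $f_k$ is $\tau_\gamma$ up to a negligible error. So an orbit that meets $B_k^\circ$ can enter $B_k$ only through the bottom and leave only through the top. By the first remark, once it has left, it cannot return to $B_k^\circ$ without first leaving $B_{k-1}$.

**Claim 1:** *A periodic orbit contained in $B_0$ is the orbit of one of the four fixed points in some splitter layer.*

**Proof.** Suppose a periodic orbit of $f_k$ stays in $B_k$. The boundaries of the layers are crossed only upward, and every step outside the splitter and loop layers raises the height. So the orbit lies in one of those two layers. In the splitter layer it is one of the four fixed points. In the loop layer, the two remarks show that it meets $B^\circ_{k+1}$ and then stays in $B_{k+1}$ under $f_{k+1}$. Its period is then a multiple of $Q_{k+1}$. Since $Q_k\to\infty$, this alternative occurs only finitely often. ∎

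**Descent.** An orbit passing through the entrance of $B_k$ does one of three things.

- It converges to a saddle of the splitter layer.
- It leaves that layer with $|u|\ge0.45$, and rises to the top of the box with $|y-0.6|\le0.05$.
- It leaves that layer with $|u|\le0.05$. We then say it is **captured** at level $k$.

In each case it spends at most $C/\gamma$ steps in the splitter layer away from the saddles.

A captured orbit comes out of the funnel at a negligible distance from $w=w_*$. So it enters the loop layer with $r=0.6s$, up to a negligible error. If it meets $B_{k+1}^\circ$, it does so through the entrance of $B_{k+1}$. If it leaves the loop layer without being captured at level $k+1$, it leaves with $r>0$. By (Φ1), it then crosses the hole of level $k$.

A **turn** is an orbit segment that has just come through the last layer of Step 1, starts in the entrance of $B_0$, and goes once round $N$ back to that entrance. Every turn is captured at level 0. Its **depth** is the last level at which it is captured.

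**Claim 2 (Ascent):** *Every orbit starting in $Z_{k+1}$ goes on to cross $Z_k$. Moreover:*

*(i) Let $x\in Z_k$, and let $f^m(x)$ be in $Z_0$ during this ascent. Then $m\le1/s_k$, and $f^m$ is $(1/s_k)$-Lipschitz on the ball of radius $s_k$ about $x$.*

*(ii) For $x=(w,z)\in Z_k$ with $\Phi^{-1}(w)=(\theta,r)$ and $|r|\le s$, define the **phase***
$$\Theta(x)=q\theta+z/\gamma+\mathrm{const}\ \in\ \mathbb R/\mathbb Z,$$
*represented in $[-\frac12,\frac12]$. For a suitable constant, the backward model orbit of $x$ crosses $Z_{k+1}$ at the horizontal position $(r/s,\ 2(1+\varepsilon')\Theta(x))$, whenever that position lies in $Y'$. True orbits follow these model orbits with negligible error, in both directions.*

**Proof.** Take a model orbit starting in $Z_{k+1}$. It stays above $B_{k+1}^\circ$ and keeps its value of $r$. The function $\beta$ is locally constant along it. So in the loop layer its height evolves by one-dimensional maps: the flow of $\psi=1-\chi_1(z)$, and one kick every $q$ steps.

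For $z\ge0$ the function $\psi$ is nondecreasing, so the flow steps have derivative at least 1. While $\psi\le(s\gamma')^2$, we have $|\psi'|\le C\sqrt\psi\le Cs\gamma'$. This lasts for flow time at most $C/(s\gamma')$, so the derivative stays bounded. Afterward each flow segment has derivative $\psi(\text{end})/\psi(\text{start})$. Kicks do not decrease $\psi$, so the product of these ratios is at most $(s\gamma')^{-2}$. The kicks themselves have derivative 1, except for at most two in the region $3c\le z\le4c$, whose derivatives are close to 1.

Above the kicks, the vertical speed depends only on $z$ and is at least $1/q$, and the isotopy has tame derivatives. Thus the whole passage has tame length and tame derivatives in both directions, on every subsegment. Lemma 3.1 applies. By (Φ2), the orbit crosses $Z_k$, and (i) follows by induction when $b_5$ is large.

For (ii), follow $\lambda X$ backward from $x$ to the height $4.5c$. This takes time $z/\gamma+\mathrm{const}$, and it ends at the angle $\theta-\mathrm{const}$. From there on, the angle changes by $1/q$ per unit time. So at integer times, $q$ times the angle equals $\Theta(x)$ modulo 1. ∎

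Let $S$ be the saddle at $u\approx-0.3$ in the splitter layer of level 1. Its invariant manifolds will mean those of its orbit. Fix a point $p_0\in\Lambda$ such that $\Pi_0^{-1}(p_0)$ has height $0.85$. Put $x_0=\Pi_t^{-1}(p_0)$, which lies in $Z_0^*$.

**Claim 3:** *For a set of $t$ of at least half the volume of $\mathcal T$, the following hold.*

**(t1)** *There are points $x_k\in Z_k^*$ such that $x_{k+1}$ ascends to $x_k$, for every $k\ge0$.*

**(t2)** *If $x\in Z_0$ has ascended from the hole of level $k$, then $\mathrm{dist}(\Pi_tx,\Lambda)\ge\delta_k$.*

**(t3)** *Every homoclinic orbit of $S$ that crosses the shift layer exactly once is transverse.*

**Proof.** Call $x\in Z_k^*$ bad if it lies in the hole, or if its phase is within $3\varepsilon'$ of $\frac12$. By (Φ1) and (Φ3), a point of $Z_k^*$ outside the hole has $-0.59s\le r\le-0.41s$. By Claim 2(ii), every point that is not bad has ascended from $Z^*_{k+1}$.

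For large $b_2$, the bad set has volume at most $s_k^{15}$. By Claim 2(i), the points of $Z_0$ that ascend from it have volume at most $s_k^{11}$. By (T1), condition (t1) fails on a set of $t$ of volume at most $C\sum s_k^{11}$.

Cover the hole of level $k$ by $C/\delta_k$ balls of radius $2\delta_k$. By Claim 2(i), the points of $Z_0$ that ascend from the hole lie in $C/(\delta_ks_k)$ sets of diameter at most $4\delta_k/s_k$. These sets do not depend on $t$. Since $\Lambda$ is a curve of bounded length, (T1) shows that each set violates (t2) for a set of $t$ of volume at most $C(\delta_k/s_k)^2$. So (t2) fails on a set of volume at most
$$C\sum_k\delta_k/s_k^3=C\sum_k s_k^7 .$$
The constants in these two sums depend only on Step 1. Both sums are as small as we wish if $s_0$ is small.

For (t3), take the points of $W^u(S)$ in $Z_0$ whose past avoids the shift layer. Take also the points of $W^s(S)$ just above that layer whose future avoids it. These are countable unions of curves and of surfaces, independent of $t$. By (T1), the map $(t,x)\mapsto\Pi_t(x)$ is a submersion. The parametric transversality theorem gives (t3) for almost every $t$. ∎

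From now on $t$ satisfies (t1)–(t3).

**Claim 4:** *Along every turn, $\|\wedge^2Df^m\|\le\frac12$, where $m$ is the length of the turn. Consequently (b) and (c) hold.*

**Proof.** Outside $B^\circ_{k+1}$, a step of $f_k$ expands areas by a factor of at most 4. It does not expand them near the saddles, or in the slow part of the funnel. A captured orbit makes at most $Cq/(s\gamma')$ other steps at level $k$. Changes of coordinates are tame. So for large $b_5$, induction shows that the descent from the entrance of $B_0$ to the entrance of $B_k$ expands areas by at most $\exp(1/s_k)$.

Let the turn have depth $k$. Apart from the slow part of the funnel at level $k$, it consists of:

- the descent to $B_k$;
- the other steps at level $k$;
- possibly an uncaptured passage through $B_{k+1}$, with at most $C/\gamma'$ steps away from the saddles;
- the ascent from the hole of level $k$, controlled by Claim 2(i);
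- the passage round $N$, which takes $C|\log\delta_k|$ steps by (t2) and (T2).

Together these expand areas by at most $\exp(s^{-b})$, where $b$ depends only on $b_1,b_2,b_3$. The slow part of the funnel takes flow time at least $1/(Cv)$. It therefore contracts areas by a factor $\exp(-1/(Cv))$. The bound follows when $b_4>b+1$.

A periodic orbit made of turns thus has at most one multiplier of modulus $\ge1$. The remaining periodic orbits are finitely many fixed points outside $B_0$ and the orbits described in Claim 1. The four orbits of level $k$ lie outside the compact set $\bigcup_{0\le j<Q_{k+1}}f^j(B_{k+1})$, which contains all the deeper ones. This proves (c).

Every orbit in $W^u(P)\setminus\{P\}$ leaves the cell of $P$ and is captured at level 0. Each time it comes out of $B_0$, it has ascended from a hole, so it misses $\Lambda$ by (t2). The other local branch of $W^s(P)$ comes from the source of the cell. This proves (b). ∎

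It remains to prove (a). We use a simple consequence of connectedness. Suppose the points of an arc all travel the same route, and at some time one of them has passed a zone that another has not reached. Then that iterate of the arc contains a subarc crossing the zone from bottom to top. The **outlet** of level $k$ is the zone $-0.2\le z\le-0.1$ above the funnel.

**Claim 5:** *Suppose an arc of captured points crosses the outlet of level $k$. Then an iterate of it meets the stable manifold of the left saddle of level $k+1$. That iterate contains two half-open arcs, one captured at level $k+1$ and one passing to the left. On each of them, the time taken to leave the splitter layer is finite but unbounded.*

**Proof.** The arc is negligibly close to a vertical segment over $w_*$, which is an orbit segment of $\lambda X$. Take a piece of that segment three steps long. When its model image reaches the heights $-5c<z<-4c$, its angles fill an interval of length $3/q$. Choose a smaller piece whose angles fill a translate, by a multiple of $1/q$, of the interval $|u'|\le0.95$.

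All points of this piece receive their kicks at the same steps. For $z\le0$ the flow of $\psi$ does not expand, so their heights stay within $C/q\ll s$ of one another. Hence a model iterate of the piece lies in the entrance of $B_{k+1}$ and runs from $u'=-0.95$ to $u'=0.95$. By Lemma 3.1, the corresponding true arc runs in the entrance from $u'\le-0.9$ to $u'\ge0.9$.

The local stable manifolds of the two saddles separate the entrance into a left, a captured and a right part. The arc crosses both manifolds. A component of the arc in the left part and a component in the captured part supply the two half-open arcs. ∎

Begin with the branch of $W^u(S)$ that enters the funnel of level 1, and apply Claim 5 repeatedly. For every $k\ge1$ we obtain a half-open arc $J_k\subset W^u(S)$ whose points are captured at level $k$ and pass to the left at level $k+1$. These points have not yet crossed the shift layer, and their time of arrival in $Z_k$ is unbounded. So an iterate of $J_k$ crosses the hole of level $k$ from bottom to top.

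**Claim 6:** *$P\in H(S)$.*

**Proof.** We first show that iterates of the arcs $J_{k+1}$ accumulate on $x_0$.

By (Φ4), there is an angle $\theta$ such that $\Phi(\theta,-0.5s)$ is within $s^2$ of the horizontal position of $x_k$. Let $x$ be the point over $\Phi(\theta,-0.5s)$ at the height of $x_k$. Change $\theta$ by at most $1/q$ so that $\Theta(x)=0$. For large $b_1$, this moves $x$ by less than $s^2$.

By Claim 2(ii), the backward model orbit of $x$ crosses $Z_{k+1}$ over the point $\ell$. An iterate of $J_{k+1}$ has a point at the same height, within distance $\delta_{k+1}$. By Lemma 3.1, that point ascends to within $3s_k^2$ of $x_k$. By Claim 2(i), it then ascends to a point $\zeta_k$ within $3s_k$ of $x_0$. So $\zeta_k\to x_0$.

Now fix a small $\eta>0$. Intersect the iterate of $J_{k+1}$ through $\zeta_k$ with the set
$$\{x\in Z_0:\ \mathrm{dist}(\Pi_tx,\Lambda)\le\eta\},$$
and let $I_k$ be the component containing $\zeta_k$. All points of $I_k$ have ascended from $Z_1$. So their level-0 phases avoid the value $\frac12$, and a continuous lift of $\Theta$ varies by less than 1 on $I_k$.

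The horizontal diameter of $I_k$ is at most $C(\eta+s_0^A)$. For small $\eta$, the term $q_0\theta$ therefore varies by less than 1 on $I_k$. By the formula for $\Theta$, the height varies by at most $2\gamma_0$. So $I_k$ reaches neither the top nor the bottom of $Z_0$. It is also not the whole iterate of $J_{k+1}$, because arrival times on $J_{k+1}$ are unbounded. Hence $I_k$ contains a point $x$ with $\mathrm{dist}(\Pi_tx,\Lambda)=\eta$.

By (t2), every point of $I_k$ crosses the cell of $P$. By (T2), the crossing time is bounded in terms of $\eta$ at the point just found, while at $\zeta_k$ it tends to infinity with $k$. The passage from the cell to the outlet of level 0 takes bounded time. So for large $k$, an iterate of $I_k$ contains an arc crossing that outlet.

By Claim 5, a later iterate meets $W^s(S)$. The resulting homoclinic orbit crosses the shift layer exactly once, so it is transverse by (t3). It passes within $\eta$ of $\Lambda\subset W^s(P)$. Since $\eta$ is arbitrary and $H(S)$ is closed and invariant, $P\in H(S)$. ∎

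Claims 3, 4 and 6 complete the proof of Theorem 2.1.

## 4. Proof of Proposition 2.3

**Outline of the proof.** We first treat continuous time. The effect of $p$ on one revolution is recorded by an element of a nilpotent group. Step 1 shows that short arcs of the loop can produce first-order errors in every direction. Step 2 combines such arcs so that all errors cancel, in a way that is stable. Step 3 joins the arcs into a loop, and Step 4 passes to discrete time.

**The group of errors.** Put $m=n+1$, and let $\mathcal P$ be the space of polynomial vector fields of degree at most $d$. Consider maps
$$(\xi,\tau)\mapsto\big(\Xi(\xi,p),\ \tau+T(\xi,p)\big),\qquad \xi\in\mathbb R^2,\ \ \tau\in\mathbb R,\ \ p\in\mathcal P,$$
that are the identity when $p=0$. Their $m$-jets at $(\xi,p)=(0,0)$ form a simply connected nilpotent Lie group $G$.

Its Lie algebra $\mathfrak g$ consists of the fields in $(\xi,\tau)$ whose coefficients are polynomials in $(\xi,p)$ of degree at most $m$ that vanish at $p=0$. It is graded by the degree in $p$. Every monomial field of degree at least 2 in $p$ is a bracket with one of the fields $p_i\partial_{\xi_1}$, where the $p_i$ are coordinates on $\mathcal P$. Hence $\mathfrak g/[\mathfrak g,\mathfrak g]$ is the part that is linear in $p$.

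Let $\Gamma$ be an embedded tube, and let $\omega(\theta)>0$ be a weight. Consider the field $\omega^{-1}\Gamma_*\partial_\theta+p$. Write $\Gamma^*p=(\alpha,\beta)$, where $\alpha$ is the $\theta$-component and $\beta$ the $\xi$-component. Let $\tau$ be the time delay relative to the motion with $p=0$. With $\theta$ as the independent variable,
$$\frac{d\xi}{d\theta}=\frac{\omega\beta}{1+\omega\alpha},\qquad \frac{d\tau}{d\theta}=-\frac{\omega^2\alpha}{1+\omega\alpha}.\tag{4}$$
Integrating once round gives the **return element** in $G$. It records the Poincaré map and the change in return time.

Let $\phi$ be the germ at $(0,0)$ of a chart $(\theta,\xi)\mapsto U$, oriented like $\Gamma_0$. Let $V_\phi\in\mathfrak g$ be the right side of (4) for this chart, at $\theta=0$ and with $\omega=1$.

**Step 1: The linear parts of the $V_\phi$ positively span $\mathfrak g/[\mathfrak g,\mathfrak g]$.** It is enough to show that a linear functional that is nonnegative on all of them is zero. Let $e_1,e_2,\dots$ be a basis of $\mathcal P$. Such a functional has the form
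$$L(\phi)=\sum_i L_i\big((\phi^*e_i)(0,\cdot)\big),$$
where each $L_i$ is a linear functional on jets at 0 of maps $\mathbb R^2\to\mathbb R^3$. Suppose the $L_i$ are not all zero. Let $j$ be the highest order of derivative that they involve.

If $j=0$, then $L(\phi)=\mathrm{tr}\big(D\phi(0)^{-1}\mathcal M(\phi(0))\big)$ for a nonzero polynomial matrix $\mathcal M$. The four diagonal sign matrices of determinant 1 add up to zero. Precomposing $\phi$ with them shows that $L\ge0$ forces $L(\phi)=0$ for all $\phi$. Then $\mathcal M=0$ on $U$, a contradiction.

If $j\ge1$, take a homogeneous polynomial map $W:\mathbb R^2\to\mathbb R^3$ of degree $j$. Precompose $\phi$ with $(\theta,\xi)\mapsto(\theta,\xi)+\theta W(\xi)$. On $\theta=0$, this changes $\phi^*e_i=(\alpha_i,\beta_i)$ by
$$-\alpha_i(0)W(\xi)+O(|\xi|^{j+1}).$$
So $L$ changes by $-\sum_i\alpha_i(0)L_i(W)$. This is linear in $W$, and $L\ge0$, so it must vanish. Thus the polynomial field $\sum_iL_i(W)e_i$ has zero $\theta$-component at the base point of every chart. It therefore vanishes on $U$. Hence $L_i(W)=0$ for all $i$ and $W$, contradicting the choice of $j$.

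**Step 2: A regular product equal to the identity.** Choose finitely many $V_i=V_{\phi_i}$ whose linear parts positively span. They generate $\mathfrak g$. Let $\Sigma$ be the semigroup generated by the elements $\exp(tV_i)$ with $t\ge0$.

Krener's theorem [Kr] says that, for vector fields generating the Lie algebra, some product map
$$(t_1,t_2,\dots)\mapsto\exp(t_1V_{i_1})\exp(t_2V_{i_2})\cdots$$
is a submersion at a point with positive coordinates. In particular, $\Sigma$ has interior.

We show that $\Sigma=G$. This is a case of a known controllability theorem for nilpotent groups [HHL], and we include the argument. We use the elementary fact that a subsemigroup of a vector space is the whole space if it has interior and lies in no closed half-space through 0. This settles the abelian case.

In general, let $G_c$ be the last nontrivial term of the lower central series. By induction, $\Sigma$ maps onto $G/G_c$. Multiplying an interior point of $\Sigma$ by a suitable element of $\Sigma$ shows that $\Sigma\cap G_c$ has interior in the vector space $G_c$.

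Let $L$ be a nonzero linear functional on $G_c$. Choose $x\in G$ and $y\in G_{c-1}$ with $L([x,y])<0$. Choose $x_\pm,y_\pm\in\Sigma$ congruent to $x^{\pm1},y^{\pm1}$ modulo $G_c$. For a fixed $z\in G_c$ and every positive integer $k$,
$$x_+^k\,y_+^k\,x_-^k\,y_-^k=[x,y]^{k^2}z^k\in\Sigma\cap G_c .$$
So $L$ takes negative values on $\Sigma\cap G_c$. Therefore $G_c\subset\Sigma$, and $\Sigma=G$.

Now append to Krener's product a fixed product equal to the inverse of its regular value. We obtain a map
$$\mathcal E(\mathbf t)=\exp(t_1V_{i_1})\cdots\exp(t_lV_{i_l})$$
that is a submersion at some positive $\mathbf t^0$, with $\mathcal E(\mathbf t^0)=1$. Let $\Delta$ be a small closed disc through $\mathbf t^0$ that $\mathcal E$ maps diffeomorphically onto a neighborhood of 1. By Brouwer's theorem:

**(∗)** Every continuous map $\Delta\to G$ that is uniformly close enough to $\mathcal E$ takes the value 1.

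**Step 3: Building the loop.** Take a large integer $k$. Replace each factor $\exp(t_jV_{i_j})$ by $k$ arcs of $\theta$-length $t_j/k$, each traversed with weight 1 in a slightly translated copy of the chart $\phi_{i_j}$. Choose the translations, tending to 0 with $1/k$, so that the arcs are disjoint even when each is extended to the greatest length that occurs for $\mathbf t\in\Delta$. As $k\to\infty$, the product of the solutions of (4) over these arcs tends to $\mathcal E(\mathbf t)$, uniformly on $\Delta$. Fix a large $k$.

Add one more small arc, with an affine chart, to serve as the base. By the disc theorem [Pa], finitely many disjoint embedded balls in $U$ can be carried to any others, with prescribed orientation-preserving parametrizations, by a diffeomorphism supported in $U$. So there is such a diffeomorphism $\Psi_0$ for which the tube $\Psi_0\circ\Gamma_0$, after a reparametrization of its circle, runs through our charts in the required order.

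Choose a weight $\omega_{\mathbf t}$, depending smoothly on $\mathbf t$. Let it be 1 on the arcs of length $t_j/k$, and a small constant $\omega_0$ elsewhere, apart from transition intervals of length $\omega_0$. By (4), the rest of the loop contributes $O(\omega_0)$. So for small $\omega_0$, the return element is uniformly close to $\mathcal E$ on $\Delta$.

Reparametrize the circle by time, normalized to have period 1. This reparametrization extends from the tube to a diffeomorphism supported in $U$. We get a compact smooth family $\Gamma_{\mathbf t}=\Psi_{\mathbf t}\circ\Gamma_0$, affine near $(0,0)$. The normalization rescales $p$ and $\tau$ by constants. This changes the return element by an automorphism of $G$ that depends continuously on $\mathbf t$. We undo that automorphism when comparing with $\mathcal E$.

**Step 4: Discrete time.** Let $X=(\Gamma_{\mathbf t})_*\partial_\theta$ and $\epsilon=1/q$. Backward error analysis [HLW, Chapter IX] provides a modified field
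$$\tilde X=X+p+\epsilon X_1+\dots+\epsilon^mX_m$$
whose time-$\epsilon$ map agrees with $(\mathrm{id}+\epsilon p)\circ R$ up to $O(\epsilon^{m+2})$, in any fixed $C^j$ norm. The fields $X_j$ depend smoothly on $(p,\mathbf t)$ and vanish when $p=0$.

The return element of $\tilde X$ depends continuously on $(\epsilon,\mathbf t)$, and at $\epsilon=0$ it is the element of Step 3. By (∗), for every large $q$ there is a $\mathbf t\in\Delta$ for which it equals 1. Take $\Psi=\Psi_{\mathbf t}$.

For this choice, the time-one map of $\tilde X$ agrees with the identity to order $m$ in $(\xi,p)$ along the section $\theta=0$. The time-one map commutes with the flow of $\tilde X$, which is transverse to the section. So it agrees with the identity to order $m$ in $(x,p)$ at the point $(\Gamma(0,0),0)$. By Taylor's formula, its $C^2$ distance from the identity on the ball of radius $\sigma$ is at most $C(\sigma+|p|)^{m-1}$.

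Finally, $((\mathrm{id}+p/q)\circ R)^q$ differs from that time-one map by $O(q^{-m-1})$ in $C^2$. Since $m-1=n$, this proves Proposition 2.3. ∎
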